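\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\del}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\tg}{\tilde\gamma_0}
\newcommand{\al}{\alpha}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Ripples of arbitrary wavelength in a two-species model of blown sand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry the ripple model of Terzidis, Claudin and Bouchaud beyond the linear regime, without expanding in the amplitude or in the migration velocity. We prove that the instability of the flat bed gives rise to a global branch of exact travelling ripples. We focus on the case where slope and curvature act only through grain impacts, which is the only one in which the equations keep the density of moving grains non-negative. There the branch contains a ripple of every linearly unstable wavelength. We obtain the limiting shape of long ripples, and show that their height grows exponentially with their wavelength while their velocity stays bounded away from zero. In an explicit range of parameters, the limiting velocity and the growth exponent are both fixed by the double root of a cubic.
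\end{abstract}

\section{Motivation}

Wind does not leave a bed of sand flat for long. In a wind tunnel, ripples appear with a definite wavelength, coarsen, and finally settle into a steadily drifting pattern \cite{acp}. The first of these stages has received the most attention. Building on Bagnold \cite{bag} and Anderson \cite{and}, Terzidis, Claudin and Bouchaud (TCB) \cite{tcb} described it by adding wind to the avalanche equations of \cite{bcre}. They found the flat bed to be linearly unstable, and computed the dispersion relation for ripples much slower than the grains. They left open the shape and height predicted by their non-linear equations. Later linear theories have refined the description of trajectories and impacts \cite{dca,lester}.

The closest results on the non-linear stage are the following. (i) Near the instability threshold, Valance and Rioual \cite{vr} reduced the two-species model to a weakly non-linear equation for the bed. This equation also follows from symmetry and conservation, and its numerical solutions coarsen \cite{cmv,cmrv}. (ii) If its dispersive term is dropped, its steady states are known exactly: long ones are arcs of parabola, with a height proportional to the square of the wavelength. Politi and Vaia, who obtained them, asked whether a branch of travelling waves exists when dispersion is kept \cite{pv}. (iii) Related models, some of which include rolling or avalanching, have been studied by simulation and by long-wave expansions \cite{hm,prig,ybp}.

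To our knowledge, no travelling ripple of finite amplitude has been shown to exist for the TCB equations themselves. In this paper we construct such ripples and determine their shape, height and velocity at large wavelength. Apart from standard facts about differential equations, the only outside result we need is the global Hopf theorem \cite{ay}. Global continuation has recently been applied to another pattern on a flowing layer, roll waves, in \cite{aw}.

\section{The two-species equations}

Let $R(x,t)$ be the density of moving grains and $h(x,t)$ the height of the bed. The equations of \cite{tcb} are
\begin{align}
\del_tR&=-V\del_xR+D_1\del_x^2R-\del_th,\nonumber\\
\del_th&=f(R)-(\al_1-\g_1R)\,\del_xh+(\al_2+\g_2R)\,\del_x^2h,\label{pde}
\end{align}
with $f(R)=\beta R^2+\g_0R-\al_0$. The coefficients $\al_i\ge0$ describe direct ejection by the wind, the $\g_i$ describe impacts, and $\beta$ saturates the transport. We take $V,D_1,\beta,\g_2>0$. We also assume $\al_0>0$ or $\g_0<0$, so that $f$ has a positive root $R_0$, the density over a flat bed. As in \cite{tcb},
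\[
\tg=f'(R_0)=\beta R_0+\al_0/R_0,\qquad W=\al_1-\g_1R_0,\qquad D_2=\al_2+\g_2R_0 .
\]

At a point where $R$ touches zero, $\del_tR=D_1\del_x^2R+\al_0+\al_1\del_xh-\al_2\del_x^2h$. Unless $\al_1=\al_2=0$, a suitable bed makes this negative. We call the case
\[
\al_1=\al_2=0,\qquad a\equiv-\g_1>0,\qquad b\equiv\g_2>0
\]
\emph{impact-driven}. It is the natural one for blown sand, where saltation screens the bed from the wind \cite{cmrv}. It also realizes all positive values of $\tg$, $W=aR_0$ and $D_2=bR_0$, so nothing is lost from the linear theory.

We look for solutions depending only on $X=x-ct$, with $c>0$, and write $U=V-c$, $r=R-R_0$ and $p=h'$. The first equation of (\ref{pde}) becomes
\begin{equation}\label{mass}
D_1R''-UR'+cp=0 .
\end{equation}
We integrate it once and absorb the constant by measuring the height, now called $y$, from a suitable level. Then $z=(r,y,p)$ obeys
\begin{equation}\label{ode}
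D_1r'=Ur-cy,\qquad y'=p,\qquad p'=w(R)\,p-\psi(R)\,r,
\end{equation}
where
\[
w=\frac{\al_1-\g_1R-c}{\al_2+\g_2R},\qquad \psi=\frac{\beta R+\al_0/R_0}{\al_2+\g_2R}>0 .
\]
The only equilibrium with $R>0$ is $z=0$. In the impact-driven case the last equation reads
\begin{equation}\label{imp}
bp'=\Big(a-\frac cR\Big)p-\varphi(R),\qquad
\varphi=\beta R+\g_0-\frac{\al_0}R=\Big(\beta+\frac{\al_0}{RR_0}\Big)r .
\end{equation}

A \emph{ripple} is a non-constant periodic solution of (\ref{ode}) with $R>0$ and one crest per period. We write $\lambda$ for its wavelength and $H=y_{\max}-y_{\min}$ for its height. Its windward side is $p>0$ and its lee side is $p<0$. Averaging over a period, (\ref{mass}) gives, for any smooth function $\chi(R)$,
\begin{equation}\label{avg}
c\av{\chi p}=D_1\av{\chi'R'^2},\qquad c\av{R'p}=U\av{R'^2},\qquad c^2\av{p^2}\ge U^2\av{R'^2}.
\end{equation}
Units are fixed once and for all. The letters $C$ and $m$ denote large and small positive constants, which may change from line to line.

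\section{Analysis of the flat bed}

We first put the result of \cite{tcb} in a form valid for every $\eta=W/V$. A mode $e^{\sigma t+ikx}$ satisfies
\[
(\sigma+ikV+D_1k^2)(\sigma+ikW+D_2k^2)+\tg\sigma=0 .
\]
A neutral mode with $k>0$ has $\sigma=-ikc$ with $c$ real, so that
\[
(V-c)(W-c)=D_1D_2k^2,\qquad k^2\,[D_2(V-c)+D_1(W-c)]=\tg c .
\]
The two factors in the first equation have the same sign. They cannot be negative, since the second equation would then give $c<0$, whereas $c>V$. Hence $0<c<\min(V,W)$ and
\begin{equation}\label{cstar}
(V-c)(W-c)\,[D_2(V-c)+D_1(W-c)]-\tg D_1D_2\,c=0 .
\end{equation}
The left side decreases on this interval and changes sign. So if $W>0$ there is exactly one neutral mode, with velocity $c^*$ and
\[
k^{*2}=(V-c^*)(W-c^*)/D_1D_2 ,
\]
and if $W\le0$ there is none. Both branches are damped at large $k$, and the slow one is $\sigma\simeq VWk^2/\tg$ at small $k$. The bed is therefore unstable exactly when $W>0$, and the unstable wavelengths are exactly $\lambda>\lambda^*=2\pi/k^*$. From now on $W>0$.

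We also need the solutions $e^{qX}$ of (\ref{ode}) linearized at $z=0$. The exponents are the roots of
\begin{equation}\label{P}
P(q)=q\,(W-c-D_2q)(U-D_1q)-\tg c .
\end{equation}
There is exactly one root $q_3$ larger than $0$, $(W-c)/D_2$ and $U/D_1$. Its eigenvector $(c/(U-D_1q_3),1,q_3)$ has signs $(-,+,+)$. The sum and the product of the roots show that the other two have real parts smaller than $q_3$, and of the same sign. These real parts vanish only at $c=c^*$, where the two roots are $\pm ik^*$.

The crossing at $c^*$ is transversal. Indeed, if $P=D_1D_2(q-q_3)(q^2-2\rho q+n)$, the left side of (\ref{cstar}) equals $2\rho\,(D_1D_2)^2(n+q_3^2+2\rho q_3)$, and its derivative at $c^*$ is not zero.

\section{Ripples of finite amplitude}

To state the results for the impact-driven case, we introduce a second cubic,
\begin{equation}\label{Q}
Q(q)=q\,(a-bq)(U-D_1q)-\beta c .
\end{equation}
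Let $c_0\in(0,V)$ be the velocity at which the maximum of $Q$ over $0<q<\min(a/b,U/D_1)$ is zero. It is unique, because this maximum decreases with $c$. For $0<c\le c_0$ the roots of $Q$ satisfy $0<q_1\le q_2<q_3$, and at $c=c_0$ the first two merge at a value $q_0$. For $s\ge0$ put
\begin{equation}\label{G}
G(s)=\sum_{i=1}^3\frac{e^{-q_is}}{\prod_{j\ne i}(q_j-q_i)},\qquad Y(s)=UG(s)+D_1G'(s),
\end{equation}
taking the limit when $q_1=q_2$, and set $G=Y=0$ for $s<0$. Note that $G(0)=G'(0)=0$ and $G''(0^+)=1$. We shall prove four facts. The first holds for general coefficients, and the other three concern the impact-driven case.

\medskip
\noindent{\bf (i) Existence.} {\it A connected family of ripples branches off the flat bed at $(c^*,\lambda^*)$. Either it contains a ripple of every wavelength $\lambda>\lambda^*$, or its wavelengths are bounded and the infimum of $R$ over the family is zero. In the impact-driven case the first alternative always holds.}

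\medskip
\noindent{\bf (ii) Velocity and shape.} {\it The velocities of all ripples lie in a fixed interval $[c_-,c_+]$ with $c_->0$. Take any sequence of ripples with $\lambda\to\infty$ and $c\to c_\infty$. Then $H\to\infty$ and $c_\infty\le c_0$. With the crest placed at $X=0$,
\begin{equation}\label{shape}
\frac{y(X)}H\to\frac{Y(X_0-X)}{Y(X_0)},\qquad \frac{R(X)}H\to\frac{c_\infty G(X_0-X)}{Y(X_0)}
\end{equation}
locally uniformly. Here $G$ and $Y$ are evaluated at $c_\infty$, and $X_0$ is the point where $Y$ is largest.}

\medskip
\noindent{\bf (iii) Height.} {\it Along such a sequence, $\liminf\lambda^{-1}\ln H>0$ and $\limsup\lambda^{-1}\ln H\le q_1(c_\infty)$. If moreover
\begin{equation}\label{N}
\al_0>0\qquad\hbox{or}\qquad-\g_0>V^2/4D_1,
\end{equation}
then $\lambda^{-1}\ln H\to q_1(c_\infty)$.}

\medskip
\noindent{\bf (iv) Selection.} {\it If
\begin{equation}\label{S}
-\g_0\ge V^2/D_1+\sqrt{\al_0\beta},
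\end{equation}
every ripple has $c>c_0$. Consequently $c\to c_0$ and $\lambda^{-1}\ln H\to q_0$ as $\lambda\to\infty$.}

\medskip
The proofs rest on five properties of ripples, which we establish first.

\medskip
$\bullet$ {\it Order of the sign changes.} The following argument is classical for cyclic feedback systems \cite{htw,mps}. Along a given solution, regard (\ref{ode}) as a linear system for $(r,-y,-p)$. It is cyclic, with positive couplings $c/D_1$, $1$ and $\psi$. A non-zero solution in the closed octant
\[
F=\{r\ge0,\ y\le0,\ p\le0\}
\]
therefore enters the interior of $F$ at once and never leaves, so that $y$ is strictly monotone from then on. The same holds for $-F$. Hence \emph{a non-constant periodic solution never meets $\pm F$}.

It follows that $ry>0$ when $p=0$, that $yp<0$ when $r=0$, and that $rp>0$ when $y=0$. All zeros of $p$ are simple. Both $r$ and $y$ are negative at a trough and positive at a crest. On each side of a ripple each of them changes sign once, $r$ before $y$. By (\ref{mass}), $R'e^{-UX/D_1}$ is strictly monotone on each side. Thus $R$ has a single maximum, on the windward side, and a single minimum, on the lee side.

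\medskip
$\bullet$ {\it Ripples passing near the flat bed.} For a sequence of ripples whose velocities stay in a compact subset of $(0,\infty)$,
\begin{equation}\label{near}
\min_X|z|\to0\quad\hbox{implies}\quad c\to c^*,\ \ \lambda\to\lambda^*.
\end{equation}
Put the minimum at $X=0$ and divide $z$ by $|z(0)|$. A subsequence converges locally in $C^1$ to a solution $\zeta$ of the linearized system, with $|\zeta|\ge1$ on the whole line. It has no $q_3$ component, since this would drive it into the interior of $\pm F$. The other two exponents must be imaginary, since otherwise $\zeta$ would vanish at one infinity. So the limiting velocity is $c^*$, the limit $\zeta$ is harmonic, and the distance between successive crests tends to $\lambda^*$.

\medskip
$\bullet$ {\it Bounds on the velocity.} Suppose $c\ge\al_1+\g_1\al_2/\g_2$. Then $w'(R)\ge0$, and (\ref{ode}) and (\ref{avg}) give $\av{\psi r}=\av{wp}\ge0$. Hence $\av f=D_2\av{\psi r}+\g_2\av{\psi r^2}>0$. On the other hand, averaging the second equation of (\ref{pde}) gives
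\[
c\av f=-c\g_1\av{Rp}+c\g_2\av{R'p}=(\g_2U-\g_1D_1)\av{R'^2}.
\]
In all cases, therefore,
\[
c\le c_+\equiv\max(\al_1+\g_1\al_2/\g_2,\ V-\g_1D_1/\g_2).
\]

For a lower bound we may assume $U>0$. Periodicity then gives
\begin{equation}\label{fwd}
r(X)=\frac c{D_1}\int_0^\infty e^{-Us/D_1}\,y(X+s)\,ds .
\end{equation}
Suppose first that $R\ge\delta>0$, so that $w$ and $\psi$ are bounded. Since $y$ and $p$ vanish somewhere, $\max|y|\le\lambda\max|p|$ and $\max|p|\le e^{C\lambda}\max|r|$. By (\ref{fwd}), $\max|r|\le(c/U)\max|y|$. Thus $c/U\ge\lambda^{-1}e^{-C\lambda}$, and $c$ stays away from zero when $\delta$ is fixed and $\lambda$ is bounded.

In the impact-driven case there is a uniform bound. Fix $0<\mu<U/D_1$, and consider the maximum of $e^{-\mu X}y$ on a half-line starting at an upward zero of $y$. At this maximum $y>0$, $p=\mu y$ and $p'\le\mu^2y$. Also $r>0$, because $-F$ is excluded. Equations (\ref{imp}) and (\ref{fwd}) then give
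\[
\mu\Big(a-\frac c{R_0}-b\mu\Big)y\le\varphi(R)\le\frac{\tg}{R_0}\,r\le\frac{\tg}{R_0}\,\frac{cy}{U-D_1\mu}.
\]
So $P(\mu)\le0$ for all such $\mu$. This fails for small $c$, which provides $c_->0$.

\medskip
$\bullet$ {\it Bounds on the amplitude.} Assume that $c$ lies in a compact subset of $(0,\infty)$, and that either $R\ge\delta$ or the model is impact-driven. The constants below do not depend on $\lambda$. Where $r\ge0$, the functions $w$, $\psi$ and $1/\psi$ are bounded. Moreover
\begin{equation}\label{one}
p'\le Cp\ \ \hbox{if }p\ge C,\qquad p'\ge-C(1+|r|+|p|)\ \ \hbox{if }p\le0 .
\end{equation}
This is clear when $R\ge\delta$. In (\ref{imp}), the singular term $(\al_0-cp)/R$ has the required sign in both ranges.

Write $y_\pm=\max(\pm y,0)$, and similarly for $p$. We claim that
\begin{equation}\label{cone}
r+y_-\le C\,(y_++p_+)\qquad\hbox{wherever }r\ge0 .
\end{equation}
Otherwise, after dividing $z$ by a constant, we have $r\ge0$, $r+y_-=1$ and $y_++p_+\le\epsilon$ at $X=0$, with $\epsilon$ arbitrarily small. Let $\tilde z$ solve the same linear system with initial data $(r,y,p_+)$. Positivity of the couplings gives $r\ge\tilde r$, $y\le\tilde y$ and $p\le\tilde p$ for $X\ge0$. The coefficients thus stay bounded as long as $\tilde r\ge0$. During that time, and up to a small fixed $X_1$, each component of $\tilde z$ changes by at most $1/4$. So either $\tilde r\ge1/4$, or $\tilde y\le-1/4$ and $D_1\tilde r'\ge U\tilde r+c/4$. In both cases $\tilde r\ge mX$ on $[0,X_1]$. Integrating twice, $\tilde p\le C\epsilon-mX^2$ and $\tilde y\le C\epsilon-mX^3$. For small $\epsilon$ this puts $z(X_1)$ in $F$, which is impossible.

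Next, (\ref{one}) gives $p\le C(1+y-y_{\min})$ on the windward side. So $p$ and $y-y_{\min}$ are bounded on that side within unit distance of the trough. While $r<0$ there, $D_1r'\ge c|y|-|U|R_0$. If $|y_{\min}|$ exceeds a large constant, $r$ therefore vanishes within that distance, and (\ref{cone}) bounds $|y|$ at this zero. Hence
\begin{equation}\label{wind}
y\ge-C\ \hbox{ everywhere},\qquad |z|\le C(1+y_+)\ \hbox{ on the windward side}.
\end{equation}
In particular $y$ grows at most exponentially, and $\max|r|\le C(1+H)$. On the lee side, (\ref{one}) gives $|p|'\le-Cy'$ wherever $|p|\ge1+\max|r|$. We conclude that
\begin{equation}\label{amp}
|z|\le C(1+H)\ \hbox{ everywhere},\qquad H\le Ce^{C\lambda}.
\end{equation}

\medskip
$\bullet$ {\it A bound on the density.} In the impact-driven case,
\begin{equation}\label{rmin}
R_{\min}\ge m\,(1+H)^{-2}.
\end{equation}
Let $\epsilon=R_{\min}$. We may assume $\epsilon\le(1+H)^{-2}$ and $\epsilon<\min(R_0,c_-/a)/4$. Since $|R''|\le C(1+H)\le C\epsilon^{-1/2}$, we have $R\le2\epsilon$ over a distance $m\epsilon^{3/4}$ upwind of the minimum. This stretch lies on the lee side. If $s$ is the distance upwind, (\ref{imp}) gives
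\[
b\,\frac{d|p|}{ds}\ge\frac c{4\epsilon}|p|+\frac{\beta R_0}2 .
\]
At the end of the stretch, $m\epsilon\,(e^{m\epsilon^{-1/4}}-1)\le|p|\le C\epsilon^{-1/2}$. So $\epsilon$ is bounded below by a constant, and (\ref{rmin}) follows.

\medskip
We can now prove (i). The theorem of Alexander and Yorke \cite{ay} is used in the following form. Let a smooth system on an open set $\Omega$, depending on a parameter $c$ in an open interval $I$, have the equilibrium $0$ for all $c$. Suppose that a simple pair of eigenvalues $\pm ik^*$ crosses the imaginary axis transversally at $c^*$, with no other eigenvalue on that axis. Consider the triples $(c,\lambda,z_0)$ such that $z_0$ lies on a non-constant orbit of period $\lambda$, not necessarily minimal, and add the point $(c^*,2\pi/k^*,0)$. Then the connected component $\mathcal C$ of this point either lies in no compact subset of $I\times[0,\infty)\times\Omega$, or accumulates at another triple whose $z_0$ is an equilibrium.

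Section 3 verifies the hypotheses, with $I=(0,\infty)$ and $\Omega=\{R>0\}$. The number of crests in a period $\lambda$ is locally constant, because the zeros of $p$ are simple. It equals one near $(c^*,\lambda^*,0)$, where the normalized solutions tend to a harmonic wave of period $\lambda^*$. So all the orbits in $\mathcal C$ are ripples, and (\ref{near}) rules out accumulation at another equilibrium triple.

If $\lambda$ is unbounded on $\mathcal C$, connectedness yields every $\lambda>\lambda^*$. If $\lambda$ is bounded and $\inf R>0$, the bounds on $c$ and (\ref{amp}) confine $\mathcal C$ to a compact set, which the theorem forbids. Finally, in the impact-driven case, (\ref{amp}) and (\ref{rmin}) show that a bound on $\lambda$ implies $\inf R>0$. This establishes (i).

\section{Long ripples}

In this section the model is impact-driven. We consider a sequence of ripples with $\lambda\to\infty$ and $c\to c_\infty\in[c_-,c_+]$, and we write $v=R'/R$. Equations (\ref{mass}) and (\ref{imp}) combine into
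\begin{equation}\label{J}
(bp-D_1v)'=ap-Uv+D_1v^2-\varphi .
\end{equation}

\medskip
$\bullet$ {\it The trough is short.} Fix $M>0$. Let $T_M$ be the interval around the trough, between two successive crests, on which $y\le M$. We show that for large $\lambda$
\begin{equation}\label{trough}
|T_M|\le C_M\ln(2+H),\qquad\hbox{and}\qquad|T_M|\le C_M\ \hbox{ under (\ref{N})}.
\end{equation}

By (\ref{cone}) and (\ref{wind}), the quantities $r$, $y$, $r'$ and $\int|p|$ are bounded by $C_M$ on $T_M$. Split $T_M$ into at most three intervals on which $r$ has one sign. From both ends of each, remove the segment on which $|p|>1$. The total length removed is at most $\int|p|$. On each remaining interval, (\ref{imp}) gives
\[
\int f(R)=\int(aR-c+br')\,p-b\,[Rp],
\]
which is bounded. Since $f$ has the sign of $r$, we get $\int_{T_M}|f|\le C_M$.

Fix a small $\delta<\min(R_0,c_-/a)$, and let $\tau$ be the length of the part of $T_M$ where $R\le\delta$. Elsewhere $|f|\ge\beta\delta|r|$, so
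\[
\int_{T_M}(|r|+|p|)\le C_M+R_0\tau .
\]
Each unit interval in $T_M$ contributes at least some $m_M>0$ to this integral. Otherwise $r$ and the oscillation of $y$ would tend to zero on a sequence of such intervals. The first equation of (\ref{ode}) would force $y\to0$ there, and $p$ would tend to zero at some point. This contradicts (\ref{near}). Hence $|T_M|\le C_M(1+\tau)$.

It remains to bound $\tau$. The set $R\le\delta$ is an interval, on which $-\varphi\ge m$. On its lee part $bp'\ge m$, so the length with $-1\le p\le0$ is bounded. The length with $p<-1$ inside $T_M$ is at most $C_M$. On its windward part $v>0$, and $p$ and $y$ are bounded. There, by (\ref{J}), the function $J=bp-ay-D_1v$ obeys
\[
J'=D_1v^2-Uv-\varphi .
\]

Under (\ref{N}), we can choose $\delta$ so small that $-\varphi\ge V^2/4D_1+m$. Since $U<V$, this gives $J'\ge m(1+v^2)\ge m(1+J^2)$, with a new constant in the last step. So $\arctan J$ increases at a fixed rate, and the length is bounded.

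In general, $(J+U\ln R)'\ge m$. Apply this between the first and last points at which $v\le1$, and note that the length with $v>1$ is at most $\ln(\delta/R_{\min})$. We obtain $\tau\le C_M+C|\ln R_{\min}|$, and (\ref{rmin}) completes the proof of (\ref{trough}).

If $H$ stayed bounded along a subsequence, $T_M$ would be a whole period for large $M$, contradicting (\ref{trough}). Thus $H\to\infty$, and $y_{\max}=H-O(1)$.

\medskip
$\bullet$ {\it The shape.} Put the crest at $X=0$. By (\ref{amp}), $r/H$ and $y/H$ converge locally uniformly, along a subsequence, to bounded functions $\hat r$ and $\hat y$. Both are non-negative, since $R>0$ and $y\ge-C$. They satisfy $D_1\hat r'=U\hat r-c\hat y$, now with $c=c_\infty$. At any zero of $\hat r$ we must therefore have $\hat r'=\hat y=0$.

By (\ref{wind}), $\hat y\ge e^{-C|X|}$ for $X\le0$. So $\hat r>0$ on a maximal interval $(-\infty,X_0)$ with $X_0>0$. On this interval $R\to\infty$, and the limit solves
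\begin{equation}\label{outer}
D_1r'=Ur-cy,\qquad y'=p,\qquad bp'=ap-\beta r .
\end{equation}
The exponents of this system are the roots of $Q$. As for $P$, there is a dominant root $q_3$ whose eigenvector has signs $(-,+,+)$, and the other two roots have real parts of the same sign.

Since $Q(0)\ne0$, a solution of (\ref{outer}) which is bounded on the whole line has zero mean and cannot have $r>0$. Hence $X_0$ is finite, $\hat r(X_0)=\hat r'(X_0)=0$, and $\hat r$ is a multiple of $G(X_0-X)$. In $G$, the roots $q_1$ and $q_2$ dominate as $s\to\infty$. They must be real, because $\hat r>0$, and positive, because $\hat r$ is bounded. Positive roots of $Q$ other than $q_3$ lie below $\min(a/b,U/D_1)$. Thus $U>0$ and $c_\infty\le c_0$.

For $X\le X_0$, the first equation of (\ref{outer}) shows that $\hat y$ is a multiple of $Y(X_0-X)$. Its maximum is $\hat y(0)=1$. This maximum is attained only once, because $\hat y$ is analytic, non-constant, and monotone on each side of it. Beyond $X_0$, the height $y$ decreases as far as the trough, and then grows at most exponentially from a bounded value. So $\hat y=0$ there, and also $\hat r=0$. The limit does not depend on the subsequence, which proves (\ref{shape}) and (ii).

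\medskip
$\bullet$ {\it The height.} Since $Y'(0^+)=D_1\ne0$, the limiting profile has a corner at $X_0$. If $r$ stayed positive up to $X_0+1$, then $p'/H$ would be bounded there and $\hat y$ would be $C^1$. So $r$ changes sign before $X_0+1$. After that, $-R_0<r<0$ on the rest of the lee side, and $r'\le-1$ as long as $y>M$, provided $M$ is large. The part of the lee side with $y>M$ therefore has bounded length.

On the windward side let $\theta=p/y$. We claim that, given $\epsilon>0$, there is a large $M$ such that for long enough ripples
\begin{equation}\label{theta}
|\theta-q_1|\le\epsilon\qquad\hbox{wherever }y\ge M\hbox{ and }X\le-M .
\end{equation}
Take any sequence of windward points at which $y\to\infty$ and $X\to-\infty$. Shift them to the origin and divide $z$ by the value of $y$ there. By (\ref{wind}), $y\to\infty$ on every bounded window. By (\ref{fwd}) and (\ref{wind}), $r\ge my-C$ on such a window. A subsequence thus converges in $C^1$ to a solution of (\ref{outer}) on the whole line, with $y>0$ and $r\ge0$. These signs exclude the mode $q_3$. Positivity then forces $y=A_1e^{q_1X}+A_2e^{q_2X}$ with $A_1,A_2\ge0$, or a pure exponential if $q_1=q_2$. For such a solution,
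\[
q_1\le\theta\le q_2,\qquad\theta'=(\theta-q_1)(q_2-\theta).
\]
This proves (\ref{theta}) if $q_1=q_2$, and its lower bound in general.

If $q_1<q_2$, take $\epsilon<q_2-q_1$. The same limit shows that, for large $M$, we have $\theta'>0$ at any point of the stretch in (\ref{theta}) where $\theta=q_1+\epsilon$. By the convergence to the profile (\ref{shape}), which is $C^1$ for $X<X_0$, we have $\theta<q_1+\epsilon$ at $X=-M$. Going upwind, $\theta$ can therefore never reach $q_1+\epsilon$. This proves (\ref{theta}).

Let $\ell$ be the length of the stretch in (\ref{theta}). Integrating $\theta=(\ln y)'$ along it gives
\[
(q_1-\epsilon)\,\ell-C_M\le\ln H\le(q_1+\epsilon)\,\ell+C_M .
\]
Since $\lambda=\ell+|T_M|+O(1)$ at fixed $M$, statement (iii) follows from (\ref{trough}).

\medskip
$\bullet$ {\it The selected velocity.} Suppose that some ripple, of any wavelength, has $c\le c_0$. Let $\mu=q_1(c)$, and define
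\[
R_1=\frac c{a-b\mu}=\frac{\mu(U-D_1\mu)}\beta,\qquad\hbox{so that}\qquad c<aR_1,\quad \beta R_1\le\frac{U^2}{4D_1},\quad \frac{\mu U}{R_1}>\beta .
\]
Consider the function
\[
N=bp+D_1R'\Big(\frac1{R_1}-\frac1R\Big)-\frac{\beta R}\mu .
\]
By (\ref{mass}), the part $K=D_1R'/R_1-\beta R/\mu$ satisfies $K'-\mu K=\beta R-(a-b\mu)p$. Combining this with (\ref{J}), the terms in $p$ cancel:
\[
N'-\mu N=D_1v^2-(U-D_1\mu)v-\g_0+\frac{\al_0}R\ \ge\ E\equiv-\g_0-\frac{V^2}{4D_1}.
\]
At the maximum of $N$ the derivative vanishes. Hence, at every point,
\begin{equation}\label{key}
E\le-\mu N=\beta R-\mu bp-\mu D_1R'\Big(\frac1{R_1}-\frac1R\Big).
\end{equation}

If $R\le R_1$ at the trough, we evaluate (\ref{key}) at the point, between the trough and the maximum of $R$, where $R=\min(R_1,R_{\max})$. There $p\ge0$ and the last term vanishes, so $E\le\beta R_1$.

If $R>R_1$ at the trough, we evaluate (\ref{key}) at the trough itself. Integrating (\ref{mass}) from the minimum of $R$, along a stretch where $p\le0$, gives $D_1R'\ge U(R-R_{\min})$. Therefore
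\[
E\le\beta R-\beta(R-R_{\min})(1-R_1/R)\le\beta(R_1+R_{\min}).
\]
This last bound thus holds in both cases.

To bound $R_{\min}$, multiply (\ref{imp}) by $p$ and average. Using (\ref{avg}) and the fact that $\varphi'$ decreases,
\[
a\av{p^2}=c\av{p^2/R}+\frac{D_1}c\av{\varphi'R'^2}
\le\Big[\frac c{R_{\min}}+\frac{cD_1}{U^2}\Big(\beta+\frac{\al_0}{R_{\min}^2}\Big)\Big]\av{p^2}.
\]
With $c<aR_1$ and $\beta R_1\le U^2/4D_1$, this implies
\[
1<\frac{R_1}{R_{\min}}+\frac14\Big(1+\frac{\al_0}{\beta R_{\min}^2}\Big).
\]
So $R_{\min}<\max(2R_1,\sqrt{\al_0/\beta})$, and
\[
E<3\beta R_1+\sqrt{\al_0\beta}\le3V^2/4D_1+\sqrt{\al_0\beta}.
\]
This contradicts (\ref{S}). Under (\ref{S}), every ripple therefore has $c>c_0$. Since (\ref{S}) implies (\ref{N}), the rest of (iv) follows from (ii) and (iii).

\section{Physical discussion and open questions}

The exponential law has a simple interpretation. Mass conservation ties the height of a steady ripple to the flux of grains passing over it. The lee side of a tall ripple captures almost all of this flux, so the next windward slope has to rebuild it from a value of order one. Once the density is large, the ripple obeys the linear equations (\ref{outer}), and the flux is amplified at a fixed rate per unit length. Under (\ref{N}) this amplification takes up almost the whole wavelength, and $H=e^{q_1\lambda+o(\lambda)}$. The crest and the lee side keep a finite width and end in a corner. The double root which fixes $c_0$ is the same kind of condition as marginal stability for fronts entering an unstable state \cite{dl,vs}. Here we have derived it for periodic waves.

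In the range (\ref{S}) the limiting quantities are explicit. With $A=W/D_2$ and $B=(V-c_0)/D_1$,
\[
q_0=\frac{A+B-\sqrt{A^2-AB+B^2}}3,\qquad c_0=\frac{D_1D_2}{\beta R_0}\,q_0(A-q_0)(B-q_0).
\]
As an example, take $\al_0=0$, $\tg D_1=V^2$ and $D_2=\eta D_1$. The last two relations are those used in the plot of the damping rate in \cite{tcb}, and (\ref{S}) holds. To leading order in $\eta$, the velocity is $c^*=(2-\sqrt2)W$ at onset and tends to $c_0=4W/27$ for long ripples. Their height and shape are given by
\[
\ln H\sim\frac{V\lambda}{3D_1},\qquad Y\propto(1+2u)\,e^{-u/3}-e^{-4u/3},\qquad u=\frac{Vs}{D_1}.
\]

In summary, the linear instability of \cite{tcb} is the starting point of a global family of exact ripples, which in the impact-driven case covers the whole unstable band. Long ripples differ from the parabolic arcs of the weakly non-linear theory \cite{pv}. There is no conflict, since that theory expands about the flat bed near threshold, whereas in our limit the density is far from $R_0$. Our results also show where the model must stop being realistic: its steady ripples have no largest wavelength and no largest slope. A bound on their slope has to come from further physics, such as avalanching \cite{hm} or higher non-linear terms in the slope \cite{cmrv}.

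Several questions are not settled here. (i) Is the ripple of a given wavelength unique, and is it stable? We have not studied the time-dependent problem, and so cannot say which ripples coarsening would select. (ii) Does $c$ tend to $c_0$ outside the range (\ref{S}), and can the trough occupy a finite fraction of the wavelength when (\ref{N}) fails? (iii) Which of the two alternatives for the branch occurs when $\al_1$ or $\al_2$ is not zero? (iv) Do the results survive when convection is non-local, so that the travelling waves no longer form a three-dimensional cyclic system?

\end{document}
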